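\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bet}{\beta^{(2)}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
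\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf $L^2$-Betti numbers of amenable quasi-regular inclusions\\[0.5ex] beyond the F{\o}lner property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that the first $L^2$-Betti number vanishes for every amenable, irreducible, unimodular quasi-regular inclusion of II$_1$ factors. Popa, Shlyakhtenko and Vaes proved vanishing under a F{\o}lner hypothesis and left open whether this hypothesis follows from amenability. We show that it does not: the standard Podle\'s sphere gives an amenable inclusion for which both the F{\o}lner property and the dimension flatness of the tube algebra fail. We also obtain vanishing in all positive degrees under a weak F{\o}lner property, which passes to intermediate subfactors and holds whenever the associated category of bimodules is amenable.
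\end{abstract}

\section{Introduction}

By a theorem of Cheeger and Gromov \cite{CG}, the $L^2$-Betti numbers of an amenable group vanish in all positive degrees. L\"uck derived this from the dimension flatness of the group von Neumann algebra over the group algebra \cite[Theorem 6.37]{Lu}. The theorem has been extended to coamenable quantum groups of Kac type \cite{Ky}, to dense subalgebras of finite von Neumann algebras satisfying a F{\o}lner condition \cite{AK}, and recently to inner amenable groups \cite{TD}. Each of these proofs counts dimensions in the boundary of a F{\o}lner set.

Popa, Shlyakhtenko and Vaes \cite{PSV} attached $L^2$-Betti numbers $\bet_n(T \subset S)$ to every irreducible, unimodular, quasi-regular inclusion of II$_1$ factors. Two notions compete in this setting. \emph{Amenability} asks for $T$-subbimodules that are almost invariant in Hilbert space norm. The \emph{F{\o}lner property} asks for sums of isotypic components of $L^2(S)$ whose boundary has small dimension. The vanishing theorem \cite[Theorem 8.4]{PSV} assumes the F{\o}lner property. The two notions agree when $L^2(S)$ is multiplicity free and the nonzero structure constants of the product are bounded from below \cite[Lemma 8.10]{PSV}, and their equivalence in general is left open there. Further computations and vanishing criteria were obtained in \cite{KRVV,Va}, but to our knowledge the F{\o}lner hypothesis has not been weakened. We prove three results.

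{\bf The first $L^2$-Betti number.} Theorem \ref{thm.one} says that $\bet_1(T \subset S) = 0$ for every amenable inclusion, with no further hypothesis. It even suffices that $S$ is amenable relative to $T$ in the sense of \cite{Po}. The proof uses no F{\o}lner sets. Its model is the theory of electrical networks (see e.g.\ \cite{BLPS}). On a Cayley graph, the potential of the free unit current through an edge is bounded, by the maximum principle. If there are nonconstant harmonic Dirichlet functions, these potentials combine into a bounded flow with constant nonzero divergence, i.e.\ a Ponzi scheme in the sense of \cite{BW}, which contradicts amenability. We carry this out for operator valued potentials, using the Markov property of noncommutative Dirichlet forms \cite{DL}.

{\bf Higher $L^2$-Betti numbers.} Theorem \ref{thm.weak} gives $\bet_n(T \subset S) = 0$ for all $n \geq 1$ under a \emph{weak F{\o}lner property}, in which the almost invariant subbimodules need not be isotypic and need not lie in $L^2(S)$. This is a bimodule version of the conditions in \cite{El,AK}, and the proof adapts that of \cite[Theorem 8.8]{PSV}. The theorem applies to all inclusions whose category of bimodules is amenable, whatever the multiplicities, and to all intermediate subfactors of inclusions with the F{\o}lner property.

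{\bf The Podle\'s sphere.} Theorem \ref{thm.podles} answers the question of \cite{PSV} in the negative. The standard Podle\'s sphere \cite{Pod} defines an amenable inclusion without the F{\o}lner property. The density theorem \cite[Theorem 8.8]{PSV}, which is the flatness statement behind the earlier proof, is false for this inclusion. So Theorem \ref{thm.one} cannot be obtained by that method. A separate argument shows that all $L^2$-Betti numbers of the example are zero.

We do not settle the full question of whether amenability alone forces $\bet_n(T \subset S) = 0$ for $n \geq 2$. This remains open for inclusions without the weak F{\o}lner property.

\section{Preliminaries}

\subsection{Finite index bimodules}

In Sections 2 to 4, $S$ is a II$_1$ factor with separable predual and $T \subset S$ is an irreducible quasi-regular subfactor that is \emph{unimodular}: all $T$-subbimodules of $L^2(S)$ have equal left and right dimension. We write $\cS$ for the quasi-normalizer, $E : S \to T$ for the trace preserving expectation and $e \in \langle S,e \rangle$ for the Jones projection. Tensor products of bimodules are taken over $T$. By irreducibility, the $T$-central vectors in $L^2(S)$ and in $L^1(S)$ are scalars.

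We call a $T$-bimodule $Y$ \emph{extremal} if it has finite index and all its subbimodules have equal left and right dimension. We then write $d(Y)$ for its dimension and $Y^0$ for its bounded vectors. Extremal bimodules are stable under tensor products and conjugation. On intertwiners between direct sums of extremal bimodules, the left trace and the right trace coincide. We denote them by $\Tr$ and put $\|u\|_2^2 = \Tr(u^*u)$. Frobenius reciprocity preserves this norm. Let $\cC$ be the tensor category generated by the finite index subbimodules of $L^2(S)$, with unit $\one = L^2(T)$.

We use the following facts from \cite[Lemma 2.5]{PSV}. Every irreducible bimodule has finite multiplicity in $L^2(S)$, and hence in $Y \ot L^2(S)$ and $L^2(S) \ot Y$ when $Y$ has finite index. If $X \subset L^2(S)$ has finite index, then $X^0 = X \cap S$ and the multiplication maps from $L^2(S) \ot X$ and $X \ot L^2(S)$ to $L^2(S)$ are bounded. Finally, $\cS$ is the union of these $X^0$.

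We call a finite index subbimodule $X \subset L^2(S)$ \emph{symmetric} if $1 \in X = X^*$. If $(x_i)$ is a right basis of a symmetric $X$, then $(x_i^*)$ is a left basis, and the $T$-central vector $\sum_i x_i \ot x_i^*$ is a standard solution of the conjugate equations for $X$. The multiplication map $\rho : L^2(S) \ot X \to L^2(S)$ has adjoint
$$\rho^*(a) = \sum_i a x_i \ot x_i^* \; .$$

\subsection{Coarse bimodules and the tube algebra}

For $Y \in \cC$, put
$$\cH_Y = L^2(S) \ot Y \ot L^2(S) \; , \qquad \cH_Y^0 = \cS \ot Y^0 \ot \cS \; , \qquad \iota : Y \to \cH_Y : y \mapsto 1 \ot y \ot 1 \; ,$$
and $\cH = \cH_\one$. By \cite[Proposition 6.4]{PSV}, the formula $\tau(V) = \Tr(\iota^* V \iota)$ defines a faithful normal trace on $\End_{S-S}(\cH_Y)$, compatible with direct sums in $Y$.

An $S$-bimodular operator $V : \cH_Y \to \cH_{Y'}$ is called \emph{algebraic} if $V(\cH_Y^0) \subset \cH_{Y'}^0$. Every $T$-bimodular map $Y^0 \to \cH_{Y'}^0$ extends uniquely to an algebraic operator, and adjoints of algebraic operators are algebraic. We put
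$$\bet(V) = \tau\bigl(\text{projection onto } \Ker V \cap (\Ker V \cap \cH_Y^0)^\perp\bigr) \; .$$

Let $\cA$ be the tube $*$-algebra of $T \subset S$. By \cite[Theorem 3.4 and Lemma 3.5]{PSV},
$$\cK_Y = \bigoplus_{j \in \Irr(\cC)} \Hom_{T-T}(j,\cH_Y)$$
is a Hilbert $\cA''$-module of dimension $d(Y)$. Algebraic operators correspond to matrices over $\cA$, and $\bet(V)$ is the number defined in \cite[Definition 8.6]{PSV}.

The $n$-th term of the bar resolution of the $\cS$-bimodule $\cS$, relative to $T$, is the union of the spaces $\cH^0_{X^{\ot n}}$ over all symmetric $X$. On each of them, the bar differential is an algebraic operator $\partial_{n,X}$. Passing to intertwiner spaces turns the bar resolution into a projective resolution of the trivial $\cA$-module. So, by \cite[Theorem 7.1]{PSV}, $\bet_n(T \subset S)$ is the $\cA''$-dimension of the $n$-th homology of the complex $\bigl(\bigcup_X \cK_{X^{\ot n}}\bigr)_{n \geq 0}$.

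\begin{lemma}\label{lem.criterion}
Fix $n \geq 0$. If for every symmetric $X$, the boundaries that lie in $\cK_{X^{\ot n}}$ are dense in the cycles of $\cK_{X^{\ot n}}$, then $\bet_n(T \subset S) = 0$. For $n \geq 1$, this holds whenever $\bet(\partial_{n,X}) = 0$ for all symmetric $X$.
\end{lemma}
\begin{proof}
We argue as in \cite[Lemma 8.7]{PSV}. A dense submodule of a Hilbert module of finite dimension has the same dimension. So the homology is a directed union of modules of dimension zero. If $\bet(\partial_{n,X}) = 0$, the intertwiners with values in $\Ker \partial_{n,X} \cap \cH^0_{X^{\ot n}}$ span a dense subspace of the cycles. They are boundaries because the bar resolution is exact.
\end{proof}

\section{\boldmath Vanishing of the first $L^2$-Betti number for amenable inclusions}

\begin{theorem}\label{thm.one}
Assume that $\langle S,e \rangle$ admits an $S$-central state. Then $\bet(\partial_{1,X}) = 0$ for every symmetric $X$. In particular, $\bet_1(T \subset S) = 0$.
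\end{theorem}

A net of almost $S$-central unit vectors in $\cH = L^2(\langle S,e \rangle)$ yields such a state as a weak$^*$ limit of vector states. These vectors exist when $S$ is amenable relative to $T$ in the sense of \cite{Po}. By \cite[Proposition 8.2]{PSV}, the inclusion is amenable precisely when they can be chosen $T$-central. We thus get the following.

\begin{corollary}
Every amenable, irreducible, unimodular quasi-regular inclusion of II$_1$ factors satisfies $\bet_1(T \subset S) = 0$.
\end{corollary}

For the rest of this section, fix a symmetric $X$ with right basis $(x_i)$. Let $P$ be the subfactor generated by $X^0$, with Jones projection $e_P$. Write $\partial = \partial_{1,X} : \cH_X \to \cH$, so that
\begin{equation}\label{eq.partial}
\partial(a \ot x \ot b) = ax \ot b - a \ot xb \; , \qquad \partial^*(a \ot b) = \sum_i \bigl( a x_i \ot x_i^* \ot b - a \ot x_i \ot x_i^* b \bigr) \; .
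\end{equation}
Let $\Pi$ be the projection of $\cH_X$ onto $(\Ker \partial \cap \cH_X^0)^\perp$. It is $S$-bimodular and dominates the projection onto $(\Ker \partial)^\perp$. We have to show that these two projections have the same trace. This takes three lemmas.

\begin{lemma}\label{lem.state}
If $\langle S,e \rangle$ admits an $S$-central state, it also admits a $P$-central state $m$ with $m(e_P) = 1$. This state satisfies $m|_P = \tau$ and $m(e) \geq [P:T]^{-1}$.
\end{lemma}
\begin{proof}
For each isotypic component $K \subset L^2(S)$, the multiplication map $L^2(P) \ot K \to L^2(S)$ is bounded and its range contains $K$. Summing these maps with small positive weights, we get a $P$-$T$-bimodular operator $L^2(P) \ot L^2(S) \to L^2(S)$ with dense range. The polar part of its adjoint is a $P$-$T$-bimodular isometry $U$. The map $a \mapsto U^*(e_P a e_P \ot 1)U$ from $\langle S,e \rangle$ to itself is unital, completely positive and $P$-bimodular, and sends $e_P$ to $1$. Composing it with the given state, we obtain $m$. Since $P$ is a II$_1$ factor, $m|_P = \tau$.

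The functional $a \mapsto m(ea)$ on $P$ is $T$-central and $\|\cdot\|_2$-bounded, and thus equals $m(e)\tau$. If $[P:T] < \infty$ and $(p_k)$ is a right basis of $P$, then $1 = \sum_k m(p_k e p_k^*) = [P:T]\, m(e)$.
\end{proof}

For $Z,Y \in \cC$, denote by $\cF(Z,Y)$ the space of \emph{all} $T$-bimodular linear maps $Z^0 \ot \cS \to \cS \ot Y^0$. Since multiplicities are finite, $\cF(Z,Y)$ is a direct product of finite dimensional spaces indexed by $\Irr(\cC)$, which we call \emph{blocks}. The pairing $\langle \psi,\varphi \rangle = \Tr(\varphi^* \psi)$ identifies $\cF(Z,Y)$ with the algebraic antidual of the direct sum of the blocks.

To an intertwiner $u : Z \to \cH_Y$, we associate $\widehat{u} \in \cF(Z,Y)$ given by
$$\widehat{u}(z \ot c) = (1 \ot 1 \ot e)(u(z)\, c) \; .$$
On every finite index summand of the last tensor factor, this is Frobenius reciprocity. So $u \mapsto \widehat{u}$ is a $\|\cdot\|_2$-preserving bijection onto $\{\psi \mid \|\psi\|_2 < \infty\}$. We call $u$ algebraic if $u(Z^0) \subset \cH_Y^0$. This happens exactly when $\widehat{u}$ has finitely many nonzero blocks. Define the gradient
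$$D : \cF(Z,\one) \to \cF(Z,X) : D\psi = \rho^* \psi - (\psi \ot 1)(1 \ot \rho^*) \; .$$
Each block of $D\psi$ depends on only finitely many blocks of $\psi$.

\begin{lemma}\label{lem.gradient}
Let $Z \in \cC$.
\begin{enumerate}
\item We have $\widehat{\partial^* u} = D \widehat{u}$ for all $u : Z \to \cH$.
\item We have $\langle D\psi , \widehat{w} \rangle = \langle \psi , \widehat{\partial w} \rangle$ for all $\psi \in \cF(Z,\one)$ and all algebraic $w : Z \to \cH_X$.
\item An intertwiner $u : Z \to \cH_X$ satisfies $\Pi u = u$ if and only if $\widehat{u} \in D\cF(Z,\one)$.
\item If $f \in \cF(\one,\one)$ and $Df = 0$, then $f(c) = \langle f(1),1 \rangle \, c$ for all $c$ in the algebra generated by $X^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ By \eqref{eq.partial} and because $\sum_i x_i E(x_i^* bc) = \sum_i E(bc x_i) x_i^*$, we have
$$(1 \ot 1 \ot e)(\partial^*(a \ot b)\, c) = \rho^*(a E(bc)) - \sum_i a E(bc x_i) \ot x_i^* \; .$$
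This is the claim for algebraic $u$. The general case follows by continuity.

2.\ When $\psi$ has finitely many nonzero blocks, this follows from 1. For fixed $w$, both sides depend on only finitely many blocks of $\psi$.

3.\ By 2, $D$ is the transpose of $\partial$. So its range is the annihilator of the $\widehat{w}$ with $w$ algebraic and $\partial w = 0$. If $\Pi u = u$, then $u$ is orthogonal to all such $w$. For the converse, take $w = p_L u$, where $p_L$ is the projection onto $L = \Ker \partial \cap (X' \ot X \ot X')$ and $X'$ is symmetric. We get that $p_L u = 0$ for all $X'$, so that $\Pi u = u$.

4.\ We have $\sum_i f(c) x_i \ot x_i^* = \sum_i f(c x_i) \ot x_i^*$. Applying $a \ot y \mapsto a E(yx)$ gives $f(c)x = f(cx)$ for all $x \in X^0$. Since $f(1)$ is $T$-central, it is a scalar.
\end{proof}

The next lemma is our maximum principle.

\begin{lemma}\label{lem.max}
There exists a \emph{bounded} $T$-bimodular operator $\psi : X \ot L^2(S) \to L^2(S)$ such that $\widehat{\Pi \iota} = D\psi$.
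\end{lemma}
\begin{proof}
By Lemma \ref{lem.gradient}.3, we can write $\widehat{\Pi \iota} = D\psi$ with $\psi \in \cF(X,\one)$, and $D\psi$ is the unique element of $D\cF(X,\one)$ at minimal $\|\cdot\|_2$-distance from $\widehat{\iota}$. Let $\psi = v|\psi|$ be the blockwise polar decomposition. For $r > 0$, put $\psi_r = v \min(|\psi|,r)$. We claim that
\begin{equation}\label{eq.markov}
\|D\psi_r\|_2 \leq \|D\psi\|_2 \; .
\end{equation}

The formula defining $D$ also makes sense for $T$-bimodular maps $\Psi$ of $(X^0 \ot \cS) \oplus \cS$ into itself. We write it as $D\Psi = \rho^* \Psi - (\Psi \ot 1)\rho^*$, with $\rho$ now denoting right multiplication by $X$ on this module. For $\varphi \in \cF(X,\one)$, we have $(D(\varphi^*))^* = \varphi\rho - \rho(\varphi \ot 1)$. The Frobenius reciprocity map $\theta \mapsto (\theta \ot 1)(1 \ot \sum_i x_i \ot x_i^*)$ sends this element to $-D\varphi$. Therefore, $\|D(\varphi + \varphi^*)\|_2^2 = 2\|D\varphi\|_2^2$.

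Diagonalize $\Psi = \psi + \psi^*$ as $\sum_k t_k q_k$, where the $q_k$ are orthogonal projections onto finite index subbimodules, with sum $1$. For every function $g : \mathbb{R} \to \mathbb{R}$,
$$\|D g(\Psi)\|_2^2 = \sum_{k,l} |g(t_k) - g(t_l)|^2 \; \|(q_l \ot 1) \rho^* q_k\|_2^2 \; .$$
The function $g(t) = \max(-r,\min(t,r))$ is $1$-Lipschitz and satisfies $g(\Psi) = \psi_r + \psi_r^*$. So \eqref{eq.markov} follows.

Take $r$ so large that $\psi_r = \psi$ in the finitely many blocks where $\widehat{\partial \iota}$ is nonzero. By Lemma \ref{lem.gradient}.2, $\langle D\psi_r , \widehat{\iota}\, \rangle = \langle D\psi , \widehat{\iota}\, \rangle$. Together with \eqref{eq.markov}, this gives $\|D\psi_r - \widehat{\iota}\,\|_2 \leq \|D\psi - \widehat{\iota}\,\|_2$. By uniqueness, $D\psi_r = D\psi$. So we can replace $\psi$ by $\psi_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.one}]
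Put $u = \Pi \iota$ and take $\psi$ as in Lemma \ref{lem.max}. For $x \in X^0$, the operator $\psi_x = \psi(x \ot \,\cdot\,)$ belongs to $\langle S,e \rangle$, and $\psi_{txt'} = t \psi_x t'$ for all $t,t' \in T$. By construction,
\begin{equation}\label{eq.uhat}
\widehat{u}(x \ot c) = \rho^* \psi_x(c) - (\psi_x \ot 1)\rho^*(c) \; .
\end{equation}

We first show that every $T$-central state $\omega$ on $\langle S,e \rangle$ with $\omega|_P = \tau$ satisfies
\begin{equation}\label{eq.transport}
\sum_i \omega(\psi_{x_i^*}\, x_i) = \sum_i \omega(\psi_{x_i}\, x_i^*) \; .
\end{equation}
Writing $\psi_x = \sum_i E(x x_i) \psi_{x_i^*}$ and using the Cauchy--Schwarz inequality, we find a constant $C$ such that $|\omega(\psi_x y^*)| \leq C \|x\|_2 \|y\|_2$ for all $x,y \in X^0$. So $\omega(\psi_x y^*) = \langle \theta x,y \rangle$ for a bounded operator $\theta$ on $X$, which is $T$-bimodular because $\omega$ is $T$-central. The two sides of \eqref{eq.transport} are the left and the right trace of $\theta$. They are equal by unimodularity.

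Consider the bounded $T$-bimodular operator
$$f = \sum_i \bigl( x_i \psi_{x_i^*} - \psi_{x_i} x_i^* \bigr) - e \; .$$
Since $\Pi \partial^* = \partial^*$ and $\Pi$ is $S$-bimodular, \eqref{eq.partial} gives
$$\partial^*(1 \ot 1) = \sum_i \bigl( x_i \, u(x_i^*) - u(x_i)\, x_i^* \bigr) \; .$$
Multiply on the right by $c \in \cS$ and apply $1 \ot 1 \ot e$. By Lemma \ref{lem.gradient}.1, the left hand side becomes $(De)(c)$. By \eqref{eq.uhat} and because $\rho^*$ commutes with the left $S$-action, the right hand side becomes $(D(f+e))(c)$. So $Df = 0$. By Lemma \ref{lem.gradient}.4, $f$ acts on $L^2(P)$ as the scalar $\kappa = \langle f(1),1 \rangle$. We compute $\kappa$ in two ways.

Using the left basis $(x_i^*)$ and \eqref{eq.uhat}, we have
$$\tau(\Pi) = \sum_i \langle \widehat{u}(x_i^* \ot 1) , 1 \ot x_i^* \rangle = \sum_i \langle \psi_{x_i^*}(1) , x_i^* \rangle - \sum_i \langle \psi_{x_i^*}(x_i) , 1 \rangle \; .$$
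Applying \eqref{eq.transport} to the vector state given by $1 \in L^2(S)$, we see that the right hand side equals $\langle (f+e)(1),1 \rangle$. So $\kappa = \tau(\Pi) - 1$.

Next, take $m$ as in Lemma \ref{lem.state}. Since $m(e_P) = 1$, we have $\kappa = m(f)$. Since $m$ is $P$-central, \eqref{eq.transport} gives $m(f) = -m(e)$. We conclude that
\begin{equation}\label{eq.foster}
\tau(\Pi) = 1 - m(e) \leq 1 - [P:T]^{-1} \; .
\end{equation}

Finally, let $z$ be the projection of $\cH$ onto $\Ker \partial^*$ and put $\xi = z(1 \ot 1)$, viewed as an intertwiner $\one \to \cH$. Then $D\widehat{\xi} = 0$ and $\langle \widehat{\xi}(1),1 \rangle = \tau(z)$. By Lemma \ref{lem.gradient}.4,
$$\tau(z) = \|\widehat{\xi}\,\|_2^2 \geq \tau(z)^2 \, [P:T] \; ,$$
so that $\tau(z) \leq [P:T]^{-1}$. The projection onto $(\Ker \partial)^\perp$ is equivalent with $1 - z$. By \eqref{eq.foster}, its trace is at least $\tau(\Pi)$. So it equals $\Pi$, meaning that $\bet(\partial) = 0$. It remains to apply Lemma \ref{lem.criterion}.
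\end{proof}

\section{\boldmath Vanishing of $L^2$-Betti numbers under a weak F{\o}lner property}

For subbimodules $X \subset L^2(S)$ and $K \subset L^2(S) \ot J$ of finite index, we denote by $XK$ the closed linear span of $X^0 K$.

\begin{definition}\label{def.weak}
The inclusion $T \subset S$ has the \emph{weak F{\o}lner property} if for every symmetric $X$ and every $\delta > 0$, there exist an extremal $T$-bimodule $J$ and a nonzero finite index $T$-subbimodule $K \subset L^2(S) \ot J$ such that $d(XK) \leq (1+\delta)\, d(K)$.
\end{definition}

\begin{theorem}\label{thm.weak}
If $T \subset S$ has the weak F{\o}lner property, then $\bet(V) = 0$ for every algebraic operator $V$. In particular, $\bet_n(T \subset S) = 0$ for all $n \geq 1$.
\end{theorem}

Recall from \cite[Definition 8.3]{PSV} that the F{\o}lner property requires, for every finite $\mathcal{G} \subset \Irr(\cC)$, finite sets $F \subset \Irr(\cC)$ for which $\mu(\partial_{\mathcal{G}} F)/\mu(F)$ is arbitrarily small. Here $\mu(\alpha)$ is the dimension of the isotypic component $S_\alpha \subset L^2(S)$, and the boundary is taken in the graph that joins $\alpha$ to $\beta$ when $S_\gamma S_\alpha \not\perp S_\beta$ for some $\gamma \in \mathcal{G}$.

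\begin{proposition}\label{prop.examples}
The weak F{\o}lner property holds in each of the following cases.
\begin{enumerate}
\item The inclusion $T \subset S$ has the F{\o}lner property.
\item We have $T \subset S \subset \widetilde{S}$, where $T \subset \widetilde{S}$ is irreducible, quasi-regular and unimodular and has the weak F{\o}lner property.
\item The tensor category $\cC$ is amenable.
\end{enumerate}
In all these cases, $\bet_n(T \subset S) = 0$ for every $n \geq 1$.
\end{proposition}

The proof of Theorem \ref{thm.weak} rests on a two-sided version of the trace formula in \cite[Lemma 8.9]{PSV}. Given $J$ and an $S$-bimodular operator $R$ between coarse bimodules, we write $\widetilde{R} = 1 \ot R \ot 1$ for the induced operator on
$$\overline{J} \ot \cH_Y \ot J = (\overline{J} \ot L^2(S)) \ot Y \ot (L^2(S) \ot J) \; .$$

\begin{lemma}\label{lem.trace}
Let $J$ be extremal, let $K \subset L^2(S) \ot J$ have finite index, and let $Q$ be the projection onto $\overline{K} \ot Y \ot K$. Then $\Tr(Q \widetilde{R} Q) = d(K)^2 \, \tau(R)$ for all $R \in \End_{S-S}(\cH_Y)$.
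\end{lemma}
\begin{proof}
Let $p_K$ be the projection onto $K$. The right trace of $p_K s p_K$ is a normal $T$-central functional of $s \in S$, and thus equals $d(K)\tau(s)$.

The operator $1 \ot R$ on $\overline{J} \ot \cH_Y$ is right $S$-linear. With respect to a right $T$-basis of $\overline{K} \ot Y$, its compression to $\overline{K} \ot Y \ot L^2(S)$ is a matrix $(s_{kl})$ over $S$. Then $Q \widetilde{R} Q$ is the matrix $(p_K s_{kl} p_K)$. Its right trace is $d(K) \sum_k \tau(s_{kk}) = d(K) \Tr(\theta)$, where $\theta$ is the compression of $1 \ot R$ to $\overline{K} \ot Y \ot 1$. Computing $\Tr(\theta)$ as a left trace, the mirror image of this argument gives $\Tr(\theta) = d(K) \Tr(\iota^* R \iota)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.weak}]
Let $V : \cH_Y \to \cH_{Y'}$ be algebraic. Choose a symmetric $X$ such that $V\iota$ and $V^*\iota$ take values in $X \ot Y' \ot X$ and $X \ot Y \ot X$, respectively. Given $\delta > 0$, apply Definition \ref{def.weak} to $XX$. We find $K_0 \subset L^2(S) \ot J$ such that, with $K_1 = XK_0$ and $K_2 = XK_1$, we have $d(K_2) \leq (1+\delta) d(K_0)$. Let $Q_i$ and $Q_i'$ be the projections onto $\overline{K_i} \ot Y \ot K_i$ and $\overline{K_i} \ot Y' \ot K_i$. By our choice of $X$,
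\begin{equation}\label{eq.local}
\widetilde{V} Q_0 = Q_1' \widetilde{V} Q_0 \quad\text{and}\quad Q_1' \widetilde{V} = Q_1' \widetilde{V} Q_2 \; .
\end{equation}

Let $q$ be the projection onto $\Ker V$ and $R \leq q$ the projection onto $\Ker V \cap (\Ker V \cap \cH_Y^0)^\perp$. Put $q' = \widetilde{q} \wedge (1 - (Q_2 - Q_0))$. By Kaplansky's formula, $\Tr(\widetilde{q} - q') \leq \Tr(Q_2 - Q_0)$. If $\xi$ lies in the range of $q'$, then $Q_0 \xi = Q_2 \xi$ and \eqref{eq.local} gives
$$\widetilde{V} Q_0 \xi = Q_1' \widetilde{V} Q_2 \xi = Q_1' \widetilde{V} \xi = 0 \; .$$
Since multiplicities are finite, $K_0 \subset X' \ot J$ for some symmetric $X'$. So $Q_0 \xi \in \overline{J} \ot L \ot J$, where $L = \Ker V \cap (X' \ot Y \ot X')$. The bounded vectors of $L$ lie in $\Ker V \cap \cH_Y^0$, so that $R$ vanishes on $L$. It follows that $\widetilde{R} Q_0 q' = 0$. By Lemma \ref{lem.trace},
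$$d(K_0)^2 \, \tau(R) = \Tr(\widetilde{R} Q_0 \widetilde{R}) = \Tr\bigl(\widetilde{R} Q_0 (\widetilde{q} - q') \widetilde{R}\bigr) \leq \Tr(Q_2 - Q_0) = d(Y)\bigl(d(K_2)^2 - d(K_0)^2\bigr) \; .$$
Thus $\bet(V) \leq d(Y)((1+\delta)^2 - 1)$ for every $\delta > 0$. The last statement follows from Lemma \ref{lem.criterion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.examples}]
1.\ Let $\mathcal{G}$ be the set of irreducible bimodules that occur in $X$. Take $J = \one$ and $K = \bigoplus_{\alpha \in F} S_\alpha$. Then $d(XK) \leq \mu(F) + \mu(\partial_{\mathcal{G}} F)$.

2.\ Given a symmetric $X \subset L^2(S)$ and $\delta > 0$, take $K \subset L^2(\widetilde{S}) \ot J$ with $d(XK) \leq (1+\delta)d(K)$. The multiplication map $L^2(S) \ot K \to L^2(\widetilde{S}) \ot J$ is bounded. By polar decomposition, the closed linear span of $SK$ embeds isometrically into $L^2(S) \ot K$ as an $S$-$T$-bimodule. The image of $K$ has the required property.

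3.\ For $F \subset \Irr(\cC)$, let $F^+ \supset F$ be the set of irreducible objects contained in $X \ot \alpha$ for some $\alpha \in F$. By the F{\o}lner criterion for amenable fusion algebras \cite[Theorem 4.6]{HI}, there is a finite nonempty $F$ with
\begin{equation}\label{eq.HI}
\sum_{\alpha \in F^+} d(\alpha)^2 \leq (1+\delta) \sum_{\alpha \in F} d(\alpha)^2 \; .
\end{equation}
For every $S$-$T$-subbimodule $v$ of some $L^2(S) \ot \beta$, $\beta \in \Irr(\cC)$, restriction identifies $\Hom_{S-T}(L^2(S) \ot \alpha , v)$ with the finite dimensional space $\Hom_{T-T}(\alpha,v)$. So $L^2(S) \ot \alpha$ is a finite direct sum of irreducible $S$-$T$-bimodules $v$, each occurring $\mult(\alpha,v)$ times. Taking left $S$-dimensions, we get $d(\alpha) = \sum_v \dim_S(v) \mult(\alpha,v)$. Let $v_F \subset v$ be the sum of the isotypic components indexed by $F$. Then
$$\sum_v \dim_S(v) \, d(v_F) = \sum_{\alpha \in F} d(\alpha)^2 \; ,$$
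and the same holds for $F^+$. By \eqref{eq.HI}, there is a $v$ with $v_F \neq 0$ and $d(v_{F^+}) \leq (1+\delta) d(v_F)$. Since $X v_F \subset v_{F^+}$, we can take $K = v_F$.
\end{proof}

\section{An amenable inclusion without the F{\o}lner property}

\begin{theorem}\label{thm.podles}
For every $0 < q < 1$, there is an irreducible, unimodular, quasi-regular inclusion of II$_1$ factors $T \subset S$ with the following properties.
\begin{enumerate}
\item The inclusion is amenable.
\item There is an algebraic operator $V$ on $\cH$ with $\bet(V) = 1 - q^2$. In particular, the F{\o}lner property and the weak F{\o}lner property both fail.
\item We have $\bet_n(T \subset S) = 0$ for all $n \geq 0$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the inclusion}

Let $G = \operatorname{SU}_q(2)$, with its standard generators $\alpha,\gamma$ satisfying $\alpha\gamma = q\gamma\alpha$, its Haar state $h$ and its co-unit $\epsilon$. The standard Podle\'s sphere $B$ is the algebra of polynomial functions on $G$ that are invariant under left translation by the torus $U(1)$. It is a right $G$-comodule algebra. Every comodule is $\mathbb{Z}$-graded by its torus weights. We need the following classical facts, see \cite{Pod} and \cite[Chapter 4]{KS}.
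\begin{itemize}
\item The algebra $B$ has no zero divisors. It is generated by $\zeta = \gamma^*\gamma$, $\alpha\gamma$ and $\alpha^*\gamma^*$, which have degree $0$, $2$ and $-2$. Its degree zero part is the polynomial ring $\C[\zeta]$.
\item We have $\epsilon(\zeta) = 0$, and $b\zeta = q^{\deg b}\, \zeta b$ for homogeneous $b \in B$.
\item As a comodule, $B$ is the direct sum of one copy of each representation of integer spin.
\item With respect to $h$, the element $\zeta$ has distribution $\nu = (1-q^2)\sum_{k \geq 0} q^{2k} \delta_{q^{2k}}$.
\item For all comodules $Y$ and $W$, the map $\varphi \mapsto (\epsilon \ot 1)\varphi$ is a bijection from the comodule maps $Y \to B \ot W$ onto the degree preserving linear maps $Y \to W$ (Frobenius reciprocity).
\end{itemize}

By \cite{BHP}, the category $\cC$ of finite dimensional integer spin representations can be realized as a full subcategory of the extremal bimodules over $T = L(\mathbb{F}_\infty)$. Restriction to the torus turns $\operatorname{Rep} U(1)$ into a $\cC$-module category. Its trivial representation defines a connected W$^*$-algebra object in the sense of \cite{JP}, and by Frobenius reciprocity this algebra object is $B$. According to \cite[Theorem A]{JP}, every connected W$^*$-algebra object is the algebra object of an irreducible discrete inclusion $T \subset S$ with a faithful normal expectation $E : S \to T$. In our case, $L^2(S) = \bigoplus_{n \geq 0} S_n$, where $S_n$ is the irreducible bimodule of spin $n$.

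The modular group of $\tau \circ E$ fixes $T$ pointwise. So it acts on each $S_n$ by a continuous character. Since $S_n$ is self-conjugate and has multiplicity one, its bounded vectors are stable under the involution. The character is therefore real valued, and thus trivial. So $S$ is a II$_1$ factor and $T \subset S$ is irreducible, quasi-regular and unimodular.

We now regard the objects of $\cC$ as comodules. Then $\cS$ corresponds to $B$, $E$ to $h$, and $\cH_Y^0$ to $B \ot Y \ot B$. Algebraic operators correspond to the comodule maps that are $B$-bimodular.

\begin{lemma}\label{lem.dictionary}
The formula $\overline{V}(\epsilon \ot 1 \ot 1) = (\epsilon \ot 1 \ot 1)V$ defines a bijection, compatible with composition, between the algebraic operators $V : \cH_Y \to \cH_{Y'}$ and the degree preserving right $B$-linear maps $\overline{V} : Y \ot B \to Y' \ot B$. For every $Y$, there is a linear functional $\ell_Y$ on the degree preserving endomorphisms of $Y$ such that
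\begin{equation}\label{eq.trace-bar}
\tau(V) = \ell_Y\bigl((1 \ot h)\overline{V}|_Y\bigr) \quad\text{for all algebraic}\;\; V : \cH_Y \to \cH_Y \; .
\end{equation}
The algebraic operators on $\cH$ are the polynomials in the operator $Z$ defined by $\overline{Z}(b) = \zeta b$. This operator is self-adjoint and has distribution $\nu$ with respect to $\tau$.
\end{lemma}
\begin{proof}
Both $V$ and $\overline{V}$ are freely determined by their restriction to $Y$. So the first statement is Frobenius reciprocity with $W = Y' \ot B$. We have $\tau(V) = \Tr((h \ot 1 \ot h)V\iota)$. The comodule map $(1 \ot 1 \ot h)V\iota : Y \to B \ot Y$ corresponds under Frobenius reciprocity to $(1 \ot h)\overline{V}|_Y$. This proves \eqref{eq.trace-bar}.

For $Y = \one$, we find that the algebraic operators form the polynomial ring $\C[Z]$, and that $\tau(Z^k) = h(\zeta^k)$. The adjoint operation is an antilinear automorphism of this ring. So $Z_0 = Z - \tau(Z)$ satisfies $Z_0^* = aZ_0$ with $|a| = 1$. Since $\tau(Z_0^* Z_0) = a\,\tau(Z_0^2)$, and $\tau(Z_0^2)$ is the variance of $\nu$, we get $a = 1$. As $\tau(Z)$ is real, $Z$ is self-adjoint. Its moments are those of $\nu$.
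\end{proof}

The $*$-algebra $\C[Z]$ is the corner of the tube algebra at the unit object. It is the algebra of the little $q$-Legendre hypergroup, for which we refer to \cite{Ko}. More general quantum hypergroups attached to ergodic actions, and their coamenability, are studied in \cite{DR}. For us, the two relevant features of $\nu$ are that it has atoms and that $\epsilon(\zeta) = 0$ lies in its support.

\subsection{Proof of Theorem \ref{thm.podles}}

Denote by $\pi : \cH^0 \to \cS$ the multiplication map. Then $\pi Z = 0$. Indeed, $\pi Z(1 \ot 1)$ is an invariant element of $B$, and hence a scalar, and its image under $\epsilon$ is $\epsilon(\zeta) = 0$.

\begin{proof}[Proof of 1]
Fix a symmetric $X$ with right basis $(x_i)$ and put $\partial = \partial_{1,X}$. By Lemma \ref{lem.dictionary}, $\partial\partial^* = g(Z)$ for a polynomial $g$. Since $\pi\partial = 0$ and $\pi Z = 0$, we have $g(0) = 0$. Let $z_k \neq 0$ be the spectral projection of $Z$ for the eigenvalue $q^{2k}$. Then $\xi_k = \tau(z_k)^{-1/2} z_k(1 \ot 1)$ is a $T$-central unit vector in $\cH$, and $x\xi_k - \xi_k x = \tau(z_k)^{-1/2} z_k \partial\iota(x)$ for all $x \in X^0$. Therefore,
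$$\sum_i \|x_i \xi_k - \xi_k x_i\|^2 = \frac{\tau(\partial^* z_k \partial)}{\tau(z_k)} = g(q^{2k}) \to 0 \; .$$
So $\|x\xi_k - \xi_k x\| \to 0$ for all $x \in \cS$. The same then holds for all $x \in S$, because $\|x\xi_k\| = \|x\|_2 = \|\xi_k x\|$. By \cite[Proposition 8.2]{PSV}, the inclusion is amenable.
\end{proof}

\begin{proof}[Proof of 2]
Put $V = Z - 1$. Its kernel projection has trace $\nu(\{1\}) = 1 - q^2$. If $\Ker V \cap \cH^0$ were nonzero, there would be a nonzero algebraic operator $W : \cH_Y \to \cH$ with $VW = 0$. Then $(\zeta - 1)\overline{W}(w) = 0$ for all $w \in Y \ot B$, which is impossible because $B$ has no zero divisors. So $\bet(V) = 1 - q^2$. The second statement now follows from Theorem \ref{thm.weak} and Proposition \ref{prop.examples}.
\end{proof}

\begin{proof}[Proof of 3]
For $Y \in \cC$ and homogeneous $w \in Y \ot B$, put $\overline{\Omega}_Y(w) = q^{-\deg w}\, w\zeta$. The relation $b\zeta = q^{\deg b}\zeta b$ says that $\overline{\Omega}_Y$ is right $B$-linear. It also commutes with all degree preserving right $B$-linear maps. We thus obtain algebraic operators $\Omega_Y$ satisfying
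\begin{equation}\label{eq.central}
\Omega_\one = Z \quad\text{and}\quad V \Omega_Y = \Omega_{Y'} V \quad\text{for all algebraic}\;\; V : \cH_Y \to \cH_{Y'} \; .
\end{equation}

We claim that $\Omega_Y$ is self-adjoint and injective. The operators $N_Y = \Omega_Y - \Omega_Y^*$ satisfy the same commutation relation, and $N_\one = 0$. Let $y \in Y$ be homogeneous. Its degree is even, so that we can choose a nonzero $b \in B$ of degree $-\deg y$. Applying the commutation relation to the operator $V : \cH \to \cH_Y$ with $\overline{V}(1) = y \ot b$, we get $\overline{N}_Y(y \ot 1)\, b = 0$. So $N_Y = 0$. Next, \eqref{eq.trace-bar} provides finitely many constants $c_l$ such that
$$\tau(\Omega_Y^k) = \sum_l c_l \, q^{-kl} \, h(\zeta^k) \quad\text{for all}\;\; k \geq 0 \; .$$
The spectral measure of $\Omega_Y$ is therefore a linear combination of dilates of $\nu$, and has no atom at $0$. This proves the claim.

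By \eqref{eq.central}, the operators $\Omega_Y$ define a chain map from the bar resolution to itself. Since $\pi Z = 0$, it lifts the zero endomorphism of the trivial $\cA$-module. By projectivity, it is null-homotopic through $\cA$-module maps. So it sends every cycle in $\cK_{X^{\ot n}}$ to a boundary. These cycles form a closed invariant subspace on which $\Omega_{X^{\ot n}}$ acts as an injective self-adjoint operator, and thus with dense range. Lemma \ref{lem.criterion} gives $\bet_n(T \subset S) = 0$.
\end{proof}

\begin{remark}
The failure of the F{\o}lner property can also be seen directly. The element $(\alpha\gamma)^n$ is a highest weight vector of spin $n$, so that $S_1 S_n \not\perp S_{n+1}$. Also, $d(S_{n+1}) \geq q^{-2} d(S_n)$. Considering the largest element of a finite nonempty set $F$ of spins, we get that $\mu(\partial_{\{1\}} F) \geq (q^{-2} - 1)\mu(F)$.
\end{remark}

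\begin{remark}
The proof of Theorem \ref{thm.one} does not extend to higher degrees, because we have no analogue of the truncation in Lemma \ref{lem.max} for primitives of $n$-cocycles with $n \geq 2$. By Theorem \ref{thm.podles}.2, a proof of vanishing in all degrees for all amenable inclusions cannot proceed by showing that $\bet(V) = 0$ for every matrix $V$ over the tube algebra.
\end{remark}

\end{document}
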